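\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\LARGE The dimension of relaxed self-contracted curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract} Daniilidis, Deville and Durand-Cartagena introduced two relaxations of self-contractedness, the $\lambda$-curves and the curves with the $\lambda$-cone property. They proved that bounded continuous $\lambda$-curves in $\R^d$ have finite length when $\lambda<1/d$. We determine what replaces finite length when $\lambda$ does not depend on $d$. For $0<\lambda<1/2$, curves of either class have Hausdorff dimension at most $p(\lambda)=2/(1+\log_2(1-\lambda))$ in every $\R^d$, and bounded $\lambda$-curves have finite $p$-variation for all $p>p(\lambda)$. This exponent is optimal. For all $\lambda\in[0,1)$ and all $d$ we find the largest possible dimension up to a factor $O(\log d)$. It is bounded for $\lambda<1/2$, equal to $d^{1/3+o(1)}$ for $\lambda=1/2$, and linear in $d$ for $\lambda>1/2$.

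\tableofcontents

\section{Introduction}

A curve is self-contracted if the distance to any of its points does not increase until that point is reached. The notion was isolated in \cite{DLS}. It covers the orbits of convex gradient flows and the sequences produced by proximal algorithms (\cite{DDDL}, \cite{BD}). The basic theorem of the subject says that bounded self-contracted curves in $\R^d$ have finite length (\cite{MP}, \cite{DDDL}, \cite{LMV}). It has been carried over to Riemannian manifolds \cite{DDDR}, to finite dimensional normed spaces \cite{ST}, and to several classes of metric spaces (\cite{O}, \cite{Z}, \cite{LOZ}).

\smallskip

In order to see how much of this theorem survives a perturbation of its hypothesis, Daniilidis, Deville and Durand-Cartagena \cite{DDD} proposed the following notions. We keep their orientation, in which time is reversed.

\begin{definition}
Let $0\le\lambda<1$ and let $I\subset\R$ be an interval. A map $\gamma:I\to\R^d$, not necessarily continuous, is a \emph{$\lambda$-curve} if
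\begin{equation}\label{lcurve}
\|\gamma(t_2)-\gamma(t_1)\|\le\|\gamma(t_3)-\gamma(t_1)\|+\lambda\,\|\gamma(t_3)-\gamma(t_2)\|\qquad\text{for } t_1\le t_2\le t_3 .
\end{equation}
An injective continuous curve $\gamma$ has the \emph{$\lambda$-cone property} if
\begin{equation}\label{lcone}
\langle q,\gamma(t)-\gamma(s)\rangle\ge-\lambda\,\|\gamma(t)-\gamma(s)\|\qquad\text{for } s<t \text{ and } q\in\sec^+(t),
\end{equation}
where $\sec^+(t)$ is the set of limit points of the direction of $\gamma(t')-\gamma(t)$ as $t'\searrow t$.
\end{definition}

The $0$-curves are the self-contracted curves run backwards. It is proved in \cite{DDD} that bounded continuous $\lambda$-curves in $\R^d$ have finite length if $\lambda<1/d$. The same paper obtains finite length in the plane for every $\lambda<1$, for right differentiable curves (compare with the generalized self-approaching curves of \cite{AAIKLR}). It also constructs a bounded curve of infinite length in $\R^3$ with the $1/\sqrt5$-cone property, made of countably many smooth arcs. More recently, Durand-Cartagena and Tyson \cite{DT} extended the finite length theorem to metric spaces which are free of large sets with small rough angles, for $\lambda$ below a constant that depends on the space.

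In both finite length theorems the admissible range of $\lambda$ is tied to the ambient space. For $d\ge3$ the behaviour of $\lambda$-curves with $\lambda\ge1/d$ was left open in \cite{DDD}; the problem is recalled in \cite{BD}.

\smallskip

Let $D(\lambda,d)$ be the supremum of the Hausdorff dimensions of the images of $\lambda$-curves in $\R^d$. Writing $\theta=\lambda-\frac12$, we set
\[
p(\lambda)=\frac{2}{1+\log_2(1-\lambda)}\quad(\lambda<\tfrac12),\qquad
\Delta(\lambda,d)=\begin{cases}\min\{|\theta|^{-1},\,d^{1/3}\},&\theta<0,\\ d^{1/3}+\theta^2d,&\theta\ge0.\end{cases}
\]
Our results are the following.\smallskip

\begin{itemize}
\item For $\lambda<1/2$ we have $D(\lambda,d)\le p(\lambda)$ in every dimension $d$, and bounded $\lambda$-curves have finite $p$-variation for every $p>p(\lambda)$ (Theorem~\ref{thm-upper}).\smallskip

\item This exponent is exact: for $0<\lambda<1/2$ (Theorem~\ref{thm-main}),
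\[
\lim_{d\to\infty}D(\lambda,d)=p(\lambda).
\]

\item There is an absolute constant $C$ such that for all $\lambda\in[0,1)$ and $d\ge2$ (Theorem~\ref{thm-main}),
\[
\frac{\Delta(\lambda,d)}{C\log d}\le D(\lambda,d)\le C\,\Delta(\lambda,d)\log d .
\]
For fixed $\lambda>1/2$ the growth is linear in $d$. So there is a phase transition at $\lambda=1/2$, with a critical window of width $d^{-1/3}$ up to logarithms.\smallskip

\item In a fixed dimension $d\ge2$ we have $d/2\le\sup_{\lambda<1}D(\lambda,d)\le d-1$ (Theorem~\ref{thm-fixed}).\smallskip
\end{itemize}

The upper bounds on the Hausdorff dimension also hold under the $\lambda$-cone property, and our examples are continuous and belong to both classes. Hence every statement above about $D(\lambda,d)$ is true for each of the two relaxations. In particular, bounded continuous $\lambda$-curves can have infinite length. This happens in $\R^3$ when $\lambda$ is close to $1$, and for every $\lambda>0$ when $d$ is large. Note also that $D(0,d)=1$ while $p(\lambda)\to2$ as $\lambda\searrow0$: the best exponent valid in all dimensions jumps from $1$ to $2$ as soon as self-contractedness is relaxed.

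\smallskip

The proofs go through \emph{aligned} sets, in which any two oriented chords, wherever they lie, make an angle bounded away from $\pi$. Section~\ref{sec-aligned} cuts the curves of both classes into aligned sets. It uses a colouring of points by sets of directions, a device familiar from the Erd\H os--Szekeres problem on large angles (see \cite{EF}). Section~\ref{sec-upper} bounds the size of aligned sets; near $\lambda=1/2$ this relies on a rank inequality of Alon \cite{Al}. The examples of Section~\ref{sec-lower} start from a helix in Hilbert space in the sense of von Neumann and Schoenberg \cite{NS}. Finite dimensional substitutes for such helices go back to Kahane \cite{K} and Assouad \cite{As}. Those control distances, whereas we must control the angle between chords of very different sizes, and we use a different iteration. Section~\ref{sec-fixed} deals with a fixed dimension.

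\medskip

\textbf{Notation.} The norm $\|\cdot\|$ is always Euclidean or Hilbertian. The \emph{direction} of $v\ne0$ is $\hat v=v/\|v\|$, and we use the standard estimate
\begin{equation}\label{dir}
\|\hat v-\hat w\|\le2\,\|v-w\|/\|w\| .
\end{equation}
The image of a curve $\gamma$ is denoted by $\Gamma$, and $\dim\gamma$ is the Hausdorff dimension of $\Gamma$. We write
\[
\Var_p(\gamma)=\sup\sum_i\|\gamma(t_{i})-\gamma(t_{i-1})\|^p,
\]
the supremum running over finite increasing sequences in $I$. Recall that a continuous curve with $\Var_p(\gamma)<\infty$, $p\ge1$, has $\dim\gamma\le p$. An \emph{arc} is an injective continuous curve defined on $[0,1]$. By \eqref{lcurve}, a $\lambda$-curve is constant between two times at which it takes the same value. So for curves of both classes the parameter induces a total order $\prec$ on $\Gamma$. An \emph{increment} of a curve is a vector $\gamma(t)-\gamma(s)$ with $s\le t$, and an increment of a totally ordered set is a vector $y-x$ with $x\preceq y$. Unless a dependence is indicated, $c$ and $C$ denote positive absolute constants.

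\section{$\lambda$-curves, the $\lambda$-cone property and aligned sets}\label{sec-aligned}

\begin{definition}[aligned set]
Let $0\le\mu<1$. A family of vectors is \emph{$\mu$-compatible} if $\langle v,w\rangle\ge-\mu\|v\|\|w\|$ for all its members $v,w$. A curve, or a totally ordered set of points, is \emph{$\mu$-aligned} if its increments are $\mu$-compatible.
\end{definition}

Let $x\preceq y\preceq z$ belong to a $\mu$-aligned set, and put $a=\|y-x\|$, $b=\|z-y\|$. Then $\|z-x\|^2\ge a^2+b^2-2\mu ab$, and consequently
\begin{align}
\|z-x\|^2&\ge2(1-\mu)\,ab,\label{prod}\\
\|z-x\|^2&\ge(1-\mu^2)\max\{a,b\}^2.\label{max}
\end{align}

\begin{proposition}[aligned curves belong to both classes]\label{prop-both}
A $\mu$-aligned curve is a $\mu$-curve. If it is injective and continuous, it has the $\mu$-cone property.
\end{proposition}

\begin{proof}
For three successive points $x,y,z$ of the curve,
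\[
\|z-x\|\,\|y-x\|\ge\langle z-x,y-x\rangle\ge\|y-x\|^2-\mu\|z-y\|\,\|y-x\|,
\]
which gives \eqref{lcurve}. The elements of $\sec^+(t)$ are limits of directions of increments, which gives \eqref{lcone}.
\end{proof}

In finite dimension there is an approximate converse. The number of pieces depends on $d$, but their parameter $\mu$ does not.

\begin{proposition}[decomposition]\label{prop-dec}
Let $0\le\lambda<\mu<1$.
\begin{enumerate}
\item[(i)] The image of a $\lambda$-curve in $\R^d$ is the union of at most $K$ sets which are $\mu$-aligned, where $K$ depends only on $d$ and $\mu-\lambda$.
\item[(ii)] The image of a curve in $\R^d$ with the $\lambda$-cone property is a countable union of $\mu$-aligned sets.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varepsilon=(\mu-\lambda)/2$ and split the unit sphere into finitely many cells of diameter at most $\varepsilon$. For $y\in\Gamma$ let $S(y)$ be the set of directions of the vectors $y-x$ with $x\prec y$. Define the \emph{colour} of $y$ as the set of cells which meet $S(y)$. There are finitely many colours. If $y$ and $y'$ have the same colour, then every element of $S(y')$ is within $\varepsilon$ of an element of $S(y)$.

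(i) Each set $S(y)$ is $\lambda$-compatible; this is the uniform non-collinearity of \cite{DDD}. Indeed, if $x\prec x'\prec y$, $a=\|y-x\|$ and $b=\|y-x'\|$, then \eqref{lcurve} yields
\[
2\langle y-x,y-x'\rangle=a^2+b^2-\|x'-x\|^2\ge a^2+b^2-(a+\lambda b)^2\ge-2\lambda ab .
\]
Now let $x\prec y$ and $x'\prec y'$ be points of one colour. The direction of $y-x$ lies in $S(y)$, and that of $y'-x'$ is within $\varepsilon$ of an element of $S(y)$. Their scalar product is therefore at least $-\lambda-\varepsilon$. Hence each colour class is $\mu$-aligned.

(ii) Set aside the last point of $I$, if there is one. By compactness of the sphere, for every other $t$ there is an integer $n(t)\ge1$ such that the direction of $\gamma(t')-\gamma(t)$ is within $\varepsilon$ of an element of $\sec^+(t)$ whenever $0<t'-t\le1/n(t)$. Sort the points $\gamma(t)$ into countably many classes according to their colour, to $n(t)$ and to $\lfloor t\,n(t)\rfloor$. Let $x\prec y$ and $x'=\gamma(t)\prec y'$ lie in one class. The direction of $y-x$ is within $\varepsilon$ of some $u\in S(x')$, and that of $y'-x'$ is within $\varepsilon$ of some $q\in\sec^+(t)$. Since $\langle q,u\rangle\ge-\lambda$ by \eqref{lcone}, the class is $(\lambda+2\varepsilon)$-aligned.
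\end{proof}

\section{Variation and dimension of $\lambda$-curves}\label{sec-upper}

Call an exponent $q>0$ \emph{admissible for $(\mu,d)$} if there is a constant $L$ such that
\begin{equation}\label{adm}
n\le L\left(\frac{\|x_n-x_0\|}{r}\right)^{q}
\end{equation}
for every $r>0$ and every $\mu$-aligned set $x_0\prec\dots\prec x_n$ in $\R^d$, $n\ge1$, whose mutual distances are at least $r$. An exponent larger than an admissible one is admissible.

\begin{lemma}\label{lem-adm}
Let $0\le\lambda<\mu<1$ and let $q$ be admissible for $(\mu,d)$. Then $\dim\gamma\le q$ for every curve in $\R^d$ which is a $\lambda$-curve or has the $\lambda$-cone property. For $p>q$, bounded $\lambda$-curves satisfy $\Var_p(\gamma)\le A\,(\diam\Gamma)^p$ with $A$ independent of $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{adm}, a bounded $\mu$-aligned set is covered by $O(r^{-q})$ balls of radius $r$ as $r\to0$. So its Hausdorff dimension is at most $q$, and the first assertion follows from Proposition~\ref{prop-dec}.

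Let $\gamma$ be a $\lambda$-curve and $R=\diam\Gamma>0$. By Proposition~\ref{prop-dec}(i), an $r$-separated subset of $\Gamma$ has at most $K(L+1)(R/r)^q$ points when $r\le R$. For $x\preceq y\preceq z$ in $\Gamma$, the triangle inequality and \eqref{lcurve} give
\[
(1-\lambda)\|z-y\|\le2\|z-x\| .
\]
Take an increasing sequence of times and consider those of its steps whose length lies in $(2^{-j-1}R,2^{-j}R]$. By the last inequality their terminal points are $(1-\lambda)2^{-j-2}R$-separated, so there are $O(2^{jq})$ such steps. Summing over $j\ge0$ proves the second assertion.
\end{proof}

\begin{lemma}\label{lem-sub}
If $\mu<1/2$, then $p(\mu)$ is admissible for $(\mu,d)$, for every $d$.
\end{lemma}

\begin{proof}
The number $\kappa=\sqrt{2(1-\mu)}$ satisfies $\kappa^{p(\mu)}=2$. We claim that $n\ge2^k$ implies $\|x_n-x_0\|\ge\kappa^kr$. This holds for $k=0$. If $n\ge2^{k+1}$, apply the induction hypothesis on each side of $x_{2^k}$ and use \eqref{prod}. Choosing $k$ with $2^k\le n<2^{k+1}$, we get \eqref{adm} with $L=2$.
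\end{proof}

For $\mu\ge1/2$ inequality \eqref{prod} forces no growth, and the dimension $d$ has to be used. We shall show that an aligned set with very slowly growing chords contains many almost orthogonal increments. Their number is limited by the following result.

\begin{theorem}[Alon \cite{Al}]\label{thm-alon}
Let $n^{-1/2}\le\delta<1/4$. A real $n\times n$ matrix whose diagonal entries equal $1$, and whose other entries have absolute value at most $\delta$, has rank at least $c\,\delta^{-2}\log n/\log(1/\delta)$.
\end{theorem}

\begin{proposition}[the critical window]\label{prop-window}
For $0<\eta\le10^{-4}$, the exponent
\[
C\left(\eta^{-1}+\eta^2d\log(1/\eta)\right)
\]
is admissible for $(\frac12+\eta,d)$.
\end{proposition}

\begin{proof}
Let $M\ge2$ be an integer, to be chosen at the end, and set
\[
q=\frac{\log(5M)}{\eta},\qquad k=\Big\lfloor\frac1{18\eta}\Big\rfloor\ge\frac1{36\eta},\qquad L=(5M)^{18k+1}.
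\]
Thus $(5M)^{1/q}=\ee^{\eta}$. Let $x_0\prec\dots\prec x_n$ be as in \eqref{adm}. A \emph{block} is an interval of integers $J=[i,j]$ with $0\le i<j\le n$. Its size is $|J|=j-i$ and its chord is $\ell(J)=\|x_j-x_i\|$. Choose a block $J_0$ which maximizes $|J|/\ell(J)^q$. If $|J_0|\le L$, then $n/\|x_n-x_0\|^q\le L/r^q$, which is \eqref{adm}. We assume $|J_0|>L$ and look for a contradiction.

Rescale so that $\ell(J_0)=1$. For $J\subset J_0$ put
\[
m(J)=|J|/|J_0|,\qquad\Psi(J)=m(J)\,\ell(J)^{-q/2}.
\]
The choice of $J_0$ gives $m(J)\le\ell(J)^q$. Since also $m(J)\le1$, we obtain
\begin{equation}\label{chain}
\Psi(J)^2\le m(J)\le\ell(J)^q\le\Psi(J)^{-2}.
\end{equation}
Call $J$ \emph{good} if $\Psi(J')\le\Psi(J)$ for all blocks $J'\subset J$. The block $J_0$ is good, because $\Psi\le1=\Psi(J_0)$.

\smallskip
\emph{Step 1: splitting a good block.} Let $J=[i_0,j_0]$ be good, with $|J|\ge5M$. Cut it into $2M+1$ consecutive blocks $A_1,\dots,A_{2M+1}$, each of size at least $\lfloor|J|/(2M+1)\rfloor\ge|J|/(5M)$. As $J$ is good,
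\begin{equation}\label{low}
\ell(J')\ge\ee^{-2\eta}\ell(J)\qquad\text{if }J'\subset J\text{ contains one of the }A_s.
\end{equation}
Let $[i,j]\subset A_2\cup\dots\cup A_{2M}$. The constant in \eqref{prod} is $1-2\eta\ge\ee^{-3\eta}$. Applying \eqref{prod} to $x_{i_0},x_j,x_{j_0}$ and \eqref{low} to $[j,j_0]$, we get $\ell([i_0,j])\le\ee^{5\eta}\ell(J)$. Applying \eqref{prod} to $x_{i_0},x_i,x_j$ and \eqref{low} to $[i_0,i]$, we then get
\begin{equation}\label{up}
\ell([i,j])\le\ee^{15\eta}\ell(J).
\end{equation}
In particular $\Psi(A_s)\ge(5M)^{-1-15/2}\Psi(J)$ for each even $s$. For each even $s$, pick a sub-block of $A_s$ on which $\Psi$ is maximal. These $M$ blocks are the \emph{children} of $J$. Every child $J'$ is good and satisfies $\Psi(J')\ge(5M)^{-9}\Psi(J)$. Two different children are separated by some $A_s$ with $s$ odd. By \eqref{low} and \eqref{up}, it follows that
\begin{equation}\label{cross}
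\ee^{-2\eta}\le\frac{\|x_j-x_i\|}{\ell(J)}\le\ee^{15\eta}\qquad\text{if $i$ and $j$ lie in different children of $J$.}
\end{equation}

\smallskip
\emph{Step 2: a tree of blocks.} Apply Step 1 repeatedly, starting from $J_0$. A block $J$ of generation at most $k$ has $\Psi(J)\ge(5M)^{-9k}$. By \eqref{chain},
\[
|J|\ge(5M)^{-18k}|J_0|>5M\qquad\text{and}\qquad|\log\ell(J)|\le18k\eta\le1 .
\]
So the construction can be carried on for $k$ generations, and all its blocks have chords in $[\ee^{-1},\ee]$.

\smallskip
\emph{Step 3: almost orthogonality.} Let $[i,j]$ and $[i',j']$ be two of the $M^k$ blocks of generation $k$, and let $J$ be their last common ancestor. The vectors $v=x_j-x_i$ and $w=x_{j'}-x_{i'}$ satisfy
\[
2\langle v,w\rangle=\|x_{j'}-x_i\|^2+\|x_{i'}-x_j\|^2-\|x_{j'}-x_j\|^2-\|x_{i'}-x_i\|^2 ,
\]
and \eqref{cross} applies to the four distances on the right. Hence
\[
|\langle\hat v,\hat w\rangle|\le(\ee^{30\eta}-\ee^{-4\eta})\,\ee^4\le2000\,\eta=:\delta .
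\]
We have $M^{-k/2}\le2^{-1/(72\eta)}\le\delta\le1/5$. The Gram matrix of these $M^k$ directions has rank at most $d$, so Theorem~\ref{thm-alon} gives
\[
\log M\le C_1\,\eta^3d\log(1/\eta)
\]
with an absolute constant $C_1$. This is false for $M=\lfloor\exp(C_1\eta^3d\log(1/\eta))\rfloor+1$. For this choice of $M$ the exponent $q$ is therefore admissible, and $q\le\eta^{-1}\log10+C_1\eta^2d\log(1/\eta)$.
\end{proof}

The upper bounds now follow.

\begin{theorem}[upper bounds]\label{thm-upper}
Let $d\ge2$, $0\le\lambda<1$, and let $\gamma$ be a curve in $\R^d$ which is a $\lambda$-curve or has the $\lambda$-cone property.
\begin{enumerate}
\item[(i)] If $\lambda<1/2$, then $\dim\gamma\le p(\lambda)$. If moreover $\gamma$ is a bounded $\lambda$-curve, then
\[
\Var_p(\gamma)\le C(d,\lambda,p)\,(\diam\Gamma)^p\qquad\text{for every }p>p(\lambda).
\]
\item[(ii)] In all cases $\dim\gamma\le C\,\Delta(\lambda,d)\log d$.
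\end{enumerate}
\end{theorem}

\begin{proof}
For (i), combine Lemmas~\ref{lem-adm} and~\ref{lem-sub} and let $\mu\searrow\lambda$.

For (ii), suppose first that $\theta=\lambda-\frac12\ge0$, and put $\eta=\theta+d^{-1/3}$. Then $\lambda<\frac12+\eta$, $\eta^{-1}\le d^{1/3}\le\Delta$ and $\eta^2d\le2\Delta$. If $\eta\le10^{-4}$, apply Proposition~\ref{prop-window} and Lemma~\ref{lem-adm}. Otherwise $\dim\gamma\le d\le10^8\eta^2d\le C\Delta$.

Suppose next that $\theta<0$. Both classes increase with $\lambda$, so the case $\theta=0$ gives $\dim\gamma\le Cd^{1/3}\log d$. Moreover, (i) gives $\dim\gamma\le2/\log_2(1+2|\theta|)\le|\theta|^{-1}$.
\end{proof}

\begin{remark}[Hilbert space]
Although $p(\lambda)$ does not depend on $d$, the bound is false in infinite dimension. For each $H\in(0,1)$, Hilbert space contains a curve with $\|\gamma(t)-\gamma(s)\|=|t-s|^H$ (see \cite{NS}). This is a $0$-curve of dimension $1/H$.
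\end{remark}

\section{Bounded $\lambda$-curves of large dimension}\label{sec-lower}

For $0\le H<1/2$ we put
\[
\lambda_H=1-2^{2H-1}\in(0,\tfrac12],
\]
so that $p(\lambda_H)=1/H$ when $H>0$. The goal of this section is the following theorem.

\begin{theorem}[the largest dimension]\label{thm-main}\
\begin{enumerate}
\item[(i)] If $0<\lambda<1/2$, then $\sup_dD(\lambda,d)=\lim_{d\to\infty}D(\lambda,d)=p(\lambda)$.
\item[(ii)] If $1/2<\lambda<1$, then $c(\lambda)\,d\le D(\lambda,d)\le d$ for some $c(\lambda)>0$.
\item[(iii)] For $0\le\lambda<1$ and $d\ge2$,
\[
\frac{\Delta(\lambda,d)}{C\log d}\le D(\lambda,d)\le C\,\Delta(\lambda,d)\log d .
\]
\end{enumerate}
The same statements hold if the supremum defining $D(\lambda,d)$ is taken over continuous $\lambda$-curves, or over curves with the $\lambda$-cone property.
\end{theorem}

All the lower bounds come from one family of examples.

\begin{proposition}[aligned arcs]\label{prop-arcs}
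For $0\le H<1/2$, $0<\varepsilon\le1/64$ and $d\ge1$, there is a $(\lambda_H+30\varepsilon)$-aligned arc $\gamma$ in $\R^d$ with
\[
\frac1{\dim\gamma}\le H+C\,\frac{\log(1/\varepsilon)}{\varepsilon^2d}.
\]
\end{proposition}

We first find an aligned helix in Hilbert space. We then replace it by a polygon in a space of small dimension, and finally make this polygon self-similar at the cost of one more coordinate.

\subsection{An aligned helix}

Fix $H\in[0,1/2)$ and let $\varphi(u)=u(1+u)^{2H-1}$ for $u\ge0$. We have
\[
\varphi'(u)=2H(1+u)^{2H-1}+(1-2H)(1+u)^{2H-2}.
\]
So $\varphi$ increases, $\varphi'$ decreases to $0$, and $|\varphi''|=-\varphi''$ decreases and is at most $2$. Moreover $\varphi(u)/u^{2H}$ increases, and
\begin{equation}\label{phi}
\tfrac12\min\{u,1\}\le\varphi(u)\le\min\{u,u^{2H}\}\qquad(u>0).
\end{equation}

\begin{lemma}\label{lem-psi}
The function $\psi(a,b)=\varphi(a)+\varphi(b)-\varphi(a+b)$ satisfies
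\[
\psi(a,b)\le2\lambda_H\sqrt{\varphi(a)\varphi(b)}\qquad\text{for }a,b\ge0 .
\]
\end{lemma}

\begin{proof}
Since $\varphi$ increases, $\psi(a,b)\le\min\{\varphi(a),\varphi(b)\}$. This settles the case $H=0$ and the case $ab=0$. Otherwise put $\beta=2H$, $A=\varphi(a)^{1/\beta}$ and $B=\varphi(b)^{1/\beta}$. As $\varphi(u)^{1/\beta}/u$ increases, $\varphi(a+b)\ge(A+B)^\beta$. It is thus enough to show that
\[
(A+B)^\beta-A^\beta-B^\beta\ge(2^\beta-2)(AB)^{\beta/2}.
\]
By homogeneity and symmetry we may take $A=\ee^x$ and $B=\ee^{-x}$ with $x\ge0$. There is equality at $x=0$. With $y=\ee^{-2x}$ and $\tau=1-\beta$, the derivative of the left side is
\[
\beta\ee^{\beta x}\left[(1-y)(1+y)^{-\tau}-(1-y^\beta)\right].
\]
Concavity gives $(1+y)^\tau\le1+\tau y$ and $(1+\tau)y^\tau\le(1+\tau)(1-\tau+\tau y)\le1+\tau y$. Hence
\[
1-y^\beta\le1-\frac{(1+\tau)y}{1+\tau y}=\frac{1-y}{1+\tau y}\le(1-y)(1+y)^{-\tau},
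\]
and the derivative is nonnegative.
\end{proof}

\begin{lemma}\label{lem-helix}
There is a curve $X$ from $\R$ to a Hilbert space with $\|X(t)-X(s)\|^2=\varphi(|t-s|)$. This curve is $\lambda_H$-aligned.
\end{lemma}

\begin{proof}
We have $\varphi(u)=\int_0^\infty\min\{u,a\}\,|\varphi''(a)|\,da$. So we can take for $X(t)$ the function $(x,a)\mapsto\mathbf 1_{[t,t+a]}(x)-\mathbf 1_{[0,a]}(x)$ in the space $L^2$ of the measure $\frac12|\varphi''(a)|\,dx\,da$ on $\R\times(0,\infty)$.

Let $v=X(t)-X(s)$ and $w=X(t')-X(s')$, where $a=t-s>0$, $b=t'-s'>0$ and $s\le s'$. Then
\[
-2\langle v,w\rangle=\varphi(s'-s)+\varphi(|t'-t|)-\varphi(t'-s)-\varphi(|t-s'|).
\]
If $t'\le t$, the right side is nonpositive. If $s'<t<t'$, it is at most $\psi(s'-s,t'-t)$, and here $s'-s\le a$ and $t'-t\le b$. If $t\le s'$, then
\begin{equation}\label{integral}
-2\langle v,w\rangle=\int_0^a\!\!\int_0^b|\varphi''(s'-t+x+y)|\,dy\,dx\le\psi(a,b).
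\end{equation}
In each case Lemma~\ref{lem-psi} gives $-\langle v,w\rangle\le\lambda_H\sqrt{\varphi(a)\varphi(b)}=\lambda_H\|v\|\|w\|$.
\end{proof}

\subsection{Aligned polygons with many edges}

We use the Johnson--Lindenstrauss lemma \cite{JL} in the following form. Given $n\ge2$ points of a Hilbert space and $0<\delta<1/2$, there is a linear map into $\R^k$, with $k\le C\delta^{-2}\log n$, which multiplies each of their squared distances by a factor in $[1-\delta,1+\delta]$.

\begin{lemma}\label{lem-polygon}
There is an absolute constant $C_0$ with the following property. For $0<\varepsilon\le1/64$ and every integer $N\ge2$, there is a $(\lambda_H+15\varepsilon)$-aligned polygonal curve in $\R^k$, where $k+1\le C_0\varepsilon^{-2}\log N$, which has diameter at most $1$ and $N$ edges, each of length at least $\varepsilon^2N^{-H}/4$.
\end{lemma}

\begin{proof}
Put $h=\varepsilon^4$. Let $P$ be the curve on $[0,Nh]$ which agrees with $X$ at the multiples of $h$ and is affine in between. By \eqref{phi}, $\|P(t)-X(t)\|\le\sqrt h=\varepsilon^2$. We first show that $P$ is $(\lambda_H+12\varepsilon)$-aligned. Call an increment of $P$ \emph{short} if its time interval has length at most $\varepsilon^2$, and \emph{long} otherwise.

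Let $w$ be a long increment over a time interval of length $b$, and let $w_0$ be the corresponding increment of $X$. By \eqref{phi}, $\|w_0\|^2\ge\frac12\min\{b,1\}\ge\varepsilon^2/2$. Hence
\begin{equation}\label{long}
\|w-w_0\|\le2\varepsilon^2\le3\varepsilon\|w_0\|\qquad\text{and}\qquad\|w\|\ge\tfrac12\min\{b,1\}.
\end{equation}
By \eqref{dir} and Lemma~\ref{lem-helix}, the long increments are $(\lambda_H+12\varepsilon)$-compatible.

Let $g_1,\dots,g_N$ be the edge vectors of $P$. We have $\|g_i\|^2=\varphi(h)\ge h/2$. By \eqref{integral}, $0\le-\langle g_i,g_j\rangle\le h^2$ for $i\ne j$. Applying \eqref{integral} to $g_i$ and the sum of the later edges, then to $g_i$ and the sum of the earlier ones, and using $\psi(h,\cdot)\le h$, we also get $\sum_{j\ne i}|\langle g_i,g_j\rangle|\le h$.

Two increments over time intervals of lengths $a$ and $b$ can be written as $v=\sum a_ig_i$ and $w=\sum b_jg_j$, with coefficients in $[0,1]$, $\sum a_i=a/h$ and $\sum b_j=b/h$. The preceding estimates give
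\begin{equation}\label{gram}
\langle v,w\rangle\ge\frac h2\sum_ia_ib_i-a\min\{b,1\}.
\end{equation}
Suppose that $v$ is short. At most $\varepsilon^{-2}+2\le2\varepsilon^{-2}$ of the $a_i$ are nonzero. By \eqref{gram} and the Cauchy--Schwarz inequality, $\|v\|^2\ge a^2/(4\varepsilon^2)-a^2$, so $\|v\|\ge a/(3\varepsilon)$. In particular the last inequality in \eqref{long} holds for short increments as well. Using \eqref{gram} once more, we obtain $\langle v,w\rangle\ge-6\varepsilon\|v\|\|w\|$ for every increment $w$. Thus $P$ is $(\lambda_H+12\varepsilon)$-aligned.

Any two increments of $P$ lie in a subspace spanned by at most eight vertices. Choose an orthonormal basis of each such subspace. Apply the Johnson--Lindenstrauss lemma, with $\delta=\varepsilon/8$, to these basis vectors and their opposites, at most $16(N+1)^8$ points in all. By polarization, the resulting map $T$ changes each entry of the Gram matrix of each basis by at most $\delta$. Therefore
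\[
|\langle Tv,Tw\rangle-\langle v,w\rangle|\le\varepsilon\|v\|\|w\|
\]
for all increments $v,w$ of $P$. Since $(\mu+\varepsilon)/(1-\varepsilon)\le\mu+3\varepsilon$ for $\mu\le3/4$, the polygon $T\circ P$ is $(\lambda_H+15\varepsilon)$-aligned. By \eqref{phi}, its edges have length at least $\varepsilon^2/2$ and its diameter is at most $2N^H$. It remains to divide it by $2N^H$.
\end{proof}

\subsection{Constructing self-similar aligned arcs}

The following standard limiting procedure will also be used in Section~\ref{sec-fixed}.

\begin{lemma}[substitution]\label{lem-subst}
Let $\mathcal X$ be a nonempty, uniformly closed set of continuous $\mu$-aligned curves $[0,1]\to\R^d$ with common endpoints. Let $0<r<1$, and let $\mathcal T:\mathcal X\to\mathcal X$ be of the following form: over a fixed subdivision of $[0,1]$, the curve $\mathcal T\gamma$ is a concatenation of $N\ge2$ copies $a_i+r\gamma$ with pairwise disjoint images, and of one or more nondegenerate segments. Assume that the points $a_i$, the segments and the order of the pieces do not depend on $\gamma$. Then $\mathcal X$ contains an arc of dimension at least $\log N/\log(1/r)$.
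\end{lemma}

\begin{proof}
The map $\mathcal T$ contracts the uniform distance by the factor $r$, so it has a fixed point $\gamma$. The sets $a_i+r\Gamma$ are disjoint subsets of $\Gamma$. Hence $\Gamma$ contains the attractor of these $N$ similarities, whose dimension is $\log N/\log(1/r)$ by \cite{Hu}. The time intervals on which $\gamma$ runs along a segment of some generation fill a set of full measure, so $\gamma$ is constant on no interval. Being a $\mu$-curve, it is injective.
\end{proof}

In the next lemma the copies are not rotated. Each one is entered and left along a new direction $\xi$, orthogonal to the polygon. This keeps the directions of consecutive generations from mixing.

\begin{lemma}\label{lem-iterate}
Let $0\le\mu\le3/4$ and $0<\varepsilon\le1/64$. Let $P$ be a $\mu$-aligned polygonal curve in $\R^k$ with diameter at most $1$ and with $N\ge2$ edges, each of length at least $\rho>0$. Then $\R^{k+1}$ contains a $(\mu+12\varepsilon)$-aligned arc of dimension at least $\log N/\log(1/r)$, where $r=\varepsilon^2\rho/16$.
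\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector orthogonal to $\R^k$, and write $w^\perp$ for the component of $w$ in $\R^k$. Let $\mathcal C$ be the closure of the set of vectors $av+b\xi$, where $a,b\ge0$ and $v$ is an increment of $P$. This cone is $\mu$-compatible. Consider the closed cones
\[
\mathcal C'=\{w:\ \|w-v\|\le3\varepsilon\|v\|\text{ for some }v\in\mathcal C\},\qquad V=\{w:\ \|w^\perp\|\le2\varepsilon\langle w,\xi\rangle\}.
\]
By \eqref{dir}, $\mathcal C'$ is $(\mu+12\varepsilon)$-compatible.

We may assume that $P$ runs from $0$ to a point $z$, and we set $\omega=z+2\xi/\varepsilon$. Let $\mathcal X$ be the set of continuous curves $\gamma:[0,1]\to\R^{k+1}$ from $0$ to $\omega$ whose increments lie in $\mathcal C'$ and which satisfy
\begin{equation}\label{ends}
\gamma(t)\in V\quad\text{and}\quad\omega-\gamma(t)\in V\qquad\text{for all }t.
\end{equation}
This set is uniformly closed, and it contains the segment from $0$ to $\omega$. For $\gamma\in\mathcal X$, condition \eqref{ends} gives $\|\gamma(t)\|+\|\omega-\gamma(t)\|\le(1+2\varepsilon)\langle\omega,\xi\rangle\le4/\varepsilon$. Hence
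\begin{equation}\label{radius}
r\,\|\gamma(t)-\omega/2\|\le R:=2r/\varepsilon=\varepsilon\rho/8 .
\end{equation}

Let $Q$ be the polygon made of the segment from $0$ to $\xi/\varepsilon$, the translate $\xi/\varepsilon+P$, and the segment from $\xi/\varepsilon+z$ to $\omega$. Its increments lie in $\mathcal C$, so it is $\mu$-aligned. By \eqref{max},
\begin{equation}\label{half}
\max\{\|x_2-x_1\|,\|x_3-x_2\|\}\le2\|x_3-x_1\|\qquad\text{for }x_1\preceq x_2\preceq x_3\text{ on }Q.
\end{equation}
Given $\gamma\in\mathcal X$, we obtain $\mathcal T\gamma$ from $Q$ by modifying each of the $N$ edges of $\xi/\varepsilon+P$. An edge $[A,B]$ with midpoint $m$ is replaced by
\[
\text{the segment }[A,\,m-\tfrac r2\omega],\quad\text{the copy }m-\tfrac r2\omega+r\gamma,\quad\text{the segment }[m+\tfrac r2\omega,\,B].
\]
By \eqref{radius} the copy lies within distance $R$ of $m$. By \eqref{half} different midpoints are at distance at least $\rho/4>2R$, so the copies are disjoint. In view of Lemma~\ref{lem-subst}, we only have to prove that $\mathcal T\gamma\in\mathcal X$.

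To each point $x$ of $\mathcal T\gamma$ we attach a point $\bar x$ of $Q$, respecting the order. On the first and last edges of $Q$ we take $\bar x=x$. On a modified edge we send the two segments affinely onto $[A,m]$ and $[m,B]$, and the whole copy to $m$. Since $\|m-A\|\ge\rho/2$, on a modified edge we have
\begin{equation}\label{shadow}
\|x-\bar x\|\le R\qquad\text{and}\qquad\|x-\bar x\|\le\frac\varepsilon4\min\{\|\bar x-A\|,\|B-\bar x\|\}.
\end{equation}

The points of the first edge are nonnegative multiples of $\xi$. Every other point $x$ of $\mathcal T\gamma$ has $\|x^\perp\|\le1+R$ and $\langle x,\xi\rangle\ge1/\varepsilon-R$. In both cases $x\in V$. Symmetrically $\omega-x\in V$, so $\mathcal T\gamma$ satisfies \eqref{ends}.

Finally, let $x$ precede $y$ on $\mathcal T\gamma$. We check that $y-x\in\mathcal C'$.

Suppose that $x$ and $y$ come from different edges of $Q$. The terminal vertex of the first of these edges and the initial vertex of the second lie between $\bar x$ and $\bar y$. By \eqref{shadow} and \eqref{half}, both $\|x-\bar x\|$ and $\|y-\bar y\|$ are at most $\frac\varepsilon2\|\bar y-\bar x\|$. As $\bar y-\bar x\in\mathcal C$, we get $y-x\in\mathcal C'$.

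Suppose that they come from the same edge. The conclusion is clear if this edge was not modified, or if both points lie on the copy of $\gamma$. In the remaining case, with $u=B-A$,
\[
y-x=\alpha(u-r\omega)+rw,
\]
where $0\le\alpha\le1$ and $w$ is of the form $\gamma(t)$ or $\omega-\gamma(t)$. Thus $w\in V$. The vector $v=\alpha u+r\langle w,\xi\rangle\xi$ belongs to $\mathcal C$, and its two terms are orthogonal. Since $r\|\omega\|\le2R\le\varepsilon\|u\|/4$,
\[
\|y-x-v\|\le\frac\varepsilon4\,\alpha\|u\|+2\varepsilon r\langle w,\xi\rangle\le3\varepsilon\|v\| .
\]
Hence $y-x\in\mathcal C'$ in this case too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-arcs}]
If $\varepsilon^2d<C_0$, a segment will do, provided that $C\ge C_0$. Otherwise let $N=\lfloor\exp(\varepsilon^2d/C_0)\rfloor$, so that $N\ge2$ and $\log N\ge\varepsilon^2d/(2C_0)$. Lemma~\ref{lem-polygon} gives a polygon in $\R^k$ with $k+1\le d$. Apply Lemma~\ref{lem-iterate} to it, with $\mu=\lambda_H+15\varepsilon\le3/4$ and $\rho=\varepsilon^2N^{-H}/4$. Then $1/r=64N^H\varepsilon^{-4}\le N^H\varepsilon^{-5}$, and we obtain a $(\lambda_H+27\varepsilon)$-aligned arc with
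\[
\frac1{\dim\gamma}\le H+\frac{5\log(1/\varepsilon)}{\log N}\le H+10\,C_0\,\frac{\log(1/\varepsilon)}{\varepsilon^2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The upper bound in (ii) is trivial, and the other two are in Theorem~\ref{thm-upper}. By Proposition~\ref{prop-both}, a $\lambda$-aligned arc belongs to all the classes under consideration. So it suffices to choose the parameters in Proposition~\ref{prop-arcs} with $\lambda_H+30\varepsilon\le\lambda$. Recall that $\theta=\lambda-\frac12$.

(i) Let $1/p(\lambda)<H<1/2$. Then $\lambda_H<\lambda$, and we can fix a suitable $\varepsilon$. Letting $d\to\infty$ gives $\liminf_dD(\lambda,d)\ge1/H$. Now let $H\searrow1/p(\lambda)$.

(ii) The choice $H=0$, $\varepsilon=\theta/50$ gives
\begin{equation}\label{linear}
D(\lambda,d)\ge\frac{c\,\theta^2d}{\log(50/\theta)}.
\end{equation}

(iii) If $\theta\ge d^{-1/3}$, then $\Delta\le2\theta^2d$ and the lower bound follows from \eqref{linear}. Otherwise put $\sigma=d^{-1/3}+\max\{-\theta,0\}$, and observe that $\sigma\Delta\le2$. If $\sigma\ge1/4$, then $\Delta\le8$ and a segment suffices. If $\sigma<1/4$, take $H=2\sigma$ and $\varepsilon=d^{-1/3}/64$. Since $\lambda_H\le\frac12-H\log2\le\frac12-\sigma$, we have $\lambda_H+30\varepsilon\le\lambda$. Therefore
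\[
\frac1{D(\lambda,d)}\le2\sigma+Cd^{-1/3}\log d\le C'\sigma\log d\le\frac{2C'\log d}{\Delta(\lambda,d)}.\qedhere
\]
\end{proof}

\section{$\lambda$-curves in a fixed dimension}\label{sec-fixed}

The examples above need a large $d$. We now fix $d$ and let $\lambda$ approach $1$. Here $e_1,\dots,e_d$ is the standard basis, and inequalities between vectors are meant coordinatewise. Fix an integer $n\ge2$, put $r=1/(16n^2)$, and define $g$ by
\[
nr+3(n-1)g=1 .
\]
Then $g>1/(4n)$, so $r<g^2$. For $1\le k\le d$ consider the closed convex cone
\[
\mathcal L_k=\Big\{v\in\R^d:\ v_k\ge0,\quad v_j\ge-\frac{r\,v_k}{g}\ \text{ for }j<k,\quad v_j\ge-\frac{v_k}{g}\ \text{ for }j>k\Big\}.
\]
It contains every $v\ge0$. Let $\mathcal L=\mathcal L_1\cup\dots\cup\mathcal L_d$.

\begin{lemma}\label{lem-L}
The cone $\mathcal L$ is $\mu$-compatible for some $\mu<1$.
\end{lemma}

\begin{proof}
By compactness it is enough to show that $v\in\mathcal L_k$ and $-v\in\mathcal L_l$, with $k\le l$, force $v=0$. If $k=l$, then $v_k=0$. If $k<l$, then $0\le v_k\le-rv_l/g\le rv_k/g^2$, and again $v_k=0$. In both cases $v\in\mathcal L_k$ now gives $v\ge0$. Hence $v_l=0$, and $-v\in\mathcal L_l$ gives $-v\ge0$.
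\end{proof}

For $0\le k\le d$, let $\mathcal X_k$ be the set of continuous curves in the box $[0,r]^k\times[0,1]^{d-k}$ which run from $0$ to the opposite corner and whose increments lie in $\mathcal L$.

\begin{lemma}\label{lem-stack}
Let $1\le k\le d$ and $\gamma\in\mathcal X_k$. The translates $\gamma+i(r+3g)e_k$, $0\le i<n$, can be joined in this order, by segments independent of $\gamma$, to form a curve of $\mathcal X_{k-1}$.
\end{lemma}

\begin{proof}
Let $s=r\sum_{j<k}e_j+\sum_{j>k}e_j$. Join the end of each translate to the start of the next by a link made of three segments, with displacements $ge_k$, $ge_k-s$ and $ge_k$. The resulting curve lies in the required box and has the required endpoints. Let $x$ precede $y$ on it, and put $v=y-x$.

If $x$ and $y$ lie on the same translate, then $v\in\mathcal L$ by assumption. If they lie on the same link, then $v\in\mathcal L_k$, because this convex cone contains the three displacements. If the part of the curve between them contains a whole segment of a link, then $v_k\ge g$. Since $v_j\ge-r$ for $j<k$ and $v_j\ge-1$ for $j>k$, we again have $v\in\mathcal L_k$.

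In the remaining case the two points lie on one translate or on the two segments adjacent to it, and not both on the translate. These segments are parallel to $e_k$, and the translate lies in the box spanned by its endpoints. One of these endpoints, say $z$, therefore satisfies $x\le z\le y$. So $v\ge0$, and $v\in\mathcal L$.
\end{proof}

\begin{theorem}[fixed dimension]\label{thm-fixed}
Let $d\ge2$. For every $\lambda<1$, the $\lambda$-curves and the curves with the $\lambda$-cone property in $\R^d$ have dimension at most $d-1$. For every $s<d/2$ there are $\lambda<1$ and a $\lambda$-aligned arc in $\R^d$ of dimension greater than $s$.
\end{theorem}

\begin{proof}
Let $E$ be a $\mu$-aligned set with at least two points, and let $F$ be the closure of the set of directions of its nonzero increments. The compact sets $F$ and $-F$ are disjoint and the sphere is connected, so some unit vector $\xi$ lies in neither of them. The orthogonal projection along $\xi$ is then bi-Lipschitz on $E$. Hence $E$ has dimension at most $d-1$, and Proposition~\ref{prop-dec} gives the first assertion.

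The set $\mathcal X_0$ is uniformly closed and contains the diagonal of the unit cube. By Lemma~\ref{lem-L}, its curves are $\lambda$-aligned for some $\lambda<1$. If $\gamma\in\mathcal X_0$, then $r\gamma\in\mathcal X_d$. Applying Lemma~\ref{lem-stack} for $k=d,\dots,1$, we get a curve $\mathcal T\gamma\in\mathcal X_0$ made of fixed segments and of $n^d$ translates of $r\gamma$, which lie in disjoint cubes. Lemma~\ref{lem-subst} provides an arc in $\mathcal X_0$ of dimension at least $d\log n/\log(16n^2)$. This quantity tends to $d/2$ as $n\to\infty$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-fixed} shows that the planar finite length theorem of \cite{DDD} fails in $\R^3$ even for the metric relaxation, and even if finite length is weakened to $\sigma$-finite length. Three questions are not settled here: the value of $\sup_{\lambda<1}D(\lambda,d)$ for $d\ge3$, the exact logarithmic factors in Theorem~\ref{thm-main}(iii), and whether bounded $\lambda$-curves with $0<\lambda<1/2$ have finite $p$-variation at the exponent $p=p(\lambda)$ itself.
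\end{remark}

\begin{thebibliography}{99}

\bibitem{AAIKLR} O. Aichholzer, F. Aurenhammer, C. Icking, R. Klein, E. Langetepe, G. Rote, Generalized self-approaching curves, \emph{Discrete Appl. Math.} \textbf{109} (2001), 3--24.

\bibitem{Al} N. Alon, Perturbed identity matrices have high rank: proof and applications, \emph{Combin. Probab. Comput.} \textbf{18} (2009), 3--15.

\bibitem{As} P. Assouad, Plongements lipschitziens dans $\R^n$, \emph{Bull. Soc. Math. France} \textbf{111} (1983), 429--448.

\bibitem{BD} A. B\"ohm, A. Daniilidis, Ubiquitous algorithms in convex optimization generate self-contracted sequences, arXiv:2003.04201.

\bibitem{DDDL} A. Daniilidis, G. David, E. Durand-Cartagena, A. Lemenant, Rectifiability of self-contracted curves in the Euclidean space and applications, \emph{J. Geom. Anal.} \textbf{25} (2015), 1211--1239.

\bibitem{DDD} A. Daniilidis, R. Deville, E. Durand-Cartagena, Metric and geometric relaxations of self-contracted curves, arXiv:1802.09637.

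\bibitem{DDDR} A. Daniilidis, R. Deville, E. Durand-Cartagena, L. Rifford, Self-contracted curves in Riemannian manifolds, \emph{J. Math. Anal. Appl.} \textbf{457} (2018), 1333--1352.

\bibitem{DLS} A. Daniilidis, O. Ley, S. Sabourau, Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions, \emph{J. Math. Pures Appl.} \textbf{94} (2010), 183--199.

\bibitem{DT} E. Durand-Cartagena, J. T. Tyson, Metric spaces with small rough angles and the rectifiability of rough self-contracting curves, arXiv:2504.03362.

\bibitem{EF} P. Erd\H os, Z. F\"uredi, The greatest angle among $n$ points in the $d$-dimensional Euclidean space, \emph{Ann. Discrete Math.} \textbf{17} (1983), 275--283.

\bibitem{Hu} J. E. Hutchinson, Fractals and self similarity, \emph{Indiana Univ. Math. J.} \textbf{30} (1981), 713--747.

\bibitem{JL} W. B. Johnson, J. Lindenstrauss, Extensions of Lipschitz mappings into a Hilbert space, \emph{Contemp. Math.} \textbf{26} (1984), 189--206.

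\bibitem{K} J.-P. Kahane, H\'elices et quasi-h\'elices, in \emph{Mathematical Analysis and Applications, Part B}, Adv. Math. Suppl. Stud. \textbf{7B}, Academic Press, 1981, 417--433.

\bibitem{LOZ} N. Lebedeva, S. Ohta, V. Zolotov, Self-contracted curves in spaces with weak lower curvature bound, arXiv:1902.01594.

\bibitem{LMV} M. Longinetti, P. Manselli, A. Venturi, On steepest descent curves for quasi convex families in $\R^n$, \emph{Math. Nachr.} \textbf{288} (2015), 420--442.

\bibitem{MP} P. Manselli, C. Pucci, Maximum length of steepest descent curves for quasi-convex functions, \emph{Geom. Dedicata} \textbf{38} (1991), 211--227.

\bibitem{NS} J. von Neumann, I. J. Schoenberg, Fourier integrals and metric geometry, \emph{Trans. Amer. Math. Soc.} \textbf{50} (1941), 226--251.

\bibitem{O} S. Ohta, Self-contracted curves in CAT(0)-spaces and their rectifiability, arXiv:1711.09284.

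\bibitem{ST} E. Stepanov, Y. Teplitskaya, Self-contracted curves have finite length, \emph{J. London Math. Soc.} \textbf{96} (2017), 455--481.

\bibitem{Z} V. Zolotov, Sets with small angles in self-contracted curves, arXiv:1804.00234.

\end{thebibliography}

\end{document}
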